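# A short proof of parabolic $L^p$ Dirichlet solvability under a small Carleson condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dindoš, Dyer and Hwang proved that the $L^p$ Dirichlet problem for $u_t=\operatorname{div}(A\nabla u)+B\cdot\nabla u$ in a time-varying domain is solvable for any given $p\in(1,\infty]$, provided the coefficients and the boundary satisfy small Carleson and BMO conditions. We deduce their theorem from one boundary mean value inequality, obtained by testing the equation against an explicit function. The proof uses no square function estimates for solutions, good-$\lambda$ inequalities, perturbation theorems or half-order derivatives. It also needs only the mean oscillation of $A$ on Whitney balls.

## 1. Introduction

### Setting

Write $P=(X,t)=(x_0,x,t)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R$ and $\|P\|=|X|+|t|^{1/2}$. Balls in this metric are denoted by $\mathbb B(P,r)$. A *cube* is a set
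$$Q_r(x,t)=\{(y,\tau):\ |y_j-x_j|<r\ \ (1\le j<n),\ \ |\tau-t|<r^2\}.$$
The time interval of a cube $Q$ is $I(Q)$, and $Q_r=Q_r(0,0)$. The gradient $\nabla$ is spatial, and $\operatorname{avg}_E$ is the mean over $E$.

Let $\Omega\subset\mathbb R^{n+1}$ be open, with time slices that are Lipschitz domains of diameter at most $d_0<\infty$. Following [DDH], $\Omega$ is *admissible with character $(\ell,\eta,N_0,d)$* if there are a scale $r_1$ and a modulus of continuity with the following properties. Each set $\partial\Omega\cap\{|t-\tau|\le d^2\}$ is covered by at most $N_0$ cylinders
$$\{|x|\le d,\ |t|\le d^2,\ |x_0|\le(\ell+1)d\},$$
each in its own translated and spatially rotated coordinates. In the eightfold dilate of each cylinder, $\Omega=\{x_0>\phi(x,t)\}$, where:

- $\phi(0,0)=0$, and $\phi$ is $\ell$-Lipschitz in the parabolic metric;
- $\nabla\phi$ is within parabolic BMO distance $\eta$ of the functions with the given modulus of continuity;
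- for cubes $Q$ of radius at most $r_1$,
$$\mathcal T(\phi,Q):=\operatorname{avg}_{(x,t)\in Q}\int_{I(Q)}\frac{|\phi(x,t)-\phi(x,\tau)|^2}{|t-\tau|^2}\,d\tau\le\eta^2 .$$

Let $\delta(P)$ be the parabolic distance to $\partial\Omega$, let $\Delta(z,r)=\partial\Omega\cap\mathbb B(z,r)$, and let $d\sigma=d\mathcal H^{n-1}dt$ on $\partial\Omega$. For $z\in\partial\Omega$ and $a>1$ put
$$\Gamma_a(z)=\{P\in\Omega:\|P-z\|<a\delta(P)\},\qquad N_au(z)=\sup_{\Gamma_a(z)}|u|.$$
For a measure $\mu$ on $\Omega$ put
$$\|\mu\|_{r_0}=\sup_{z\in\partial\Omega,\ r\le r_0}\frac{\mu(\Omega\cap\mathbb B(z,r))}{\sigma(\Delta(z,r))}.$$

We consider weak solutions of
$$u_t=\operatorname{div}(A\nabla u)+B\cdot\nabla u.\tag{1}$$
The coefficients are real and measurable, $A\xi\cdot\xi\ge\lambda|\xi|^2$, $|A|\le\Lambda$, and $\delta|B|$ is bounded. The matrix $A$ need not be symmetric.

We say that $(D_p)$ holds if every $f\in C_0(\partial\Omega)$ is the boundary value of a unique bounded solution $u\in C(\overline\Omega)$, and
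$$\|N_au\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$$
for each $a>1$, with $C$ independent of $f$.

**Theorem 1** (Dindoš–Dyer–Hwang [DDH, Theorem 1.1]). *Let $\Omega$ be admissible and $1<p\le\infty$. Suppose that either*

*(a)* $\ d\mu=\big[\delta^{-1}(\operatorname{osc}_{\mathbb B(P,\delta/2)}A)^2+\delta\sup_{\mathbb B(P,\delta/2)}|B|^2\big]dP$, *or*

*(b)* $\ d\mu=\big[\delta|\nabla A|^2+\delta^3|A_t|^2+\delta|B|^2\big]dP$ *and* $\delta|\nabla A|+\delta^2|A_t|+\delta|B|\le\|\mu\|_{r_0}^{1/2}$.

*There is $K=K(n,\lambda,\Lambda,\ell,p)>0$ such that $(D_p)$ holds whenever $\max\{\eta,\|\mu\|_{r_0}\}<K$ for some $r_0>0$.*

In particular, $(D_p)$ holds for all $p>1$ if $\eta$ can be taken arbitrarily small and $\|\mu\|_{r_0}\to0$ as $r_0\to0$.

We prove the following stronger statement. Set
$$\alpha(P)^2=\operatorname{avg}_{P'\in\mathbb B(P,\delta(P)/4)}|A(P')-A(P)|^2 .$$

**Theorem 2.** *Let $\Omega$ be admissible, $1<p\le\infty$, $M\ge1$, and $d\mu=(\delta^{-1}\alpha^2+\delta|B|^2)\,dP$. There is $K=K(n,\lambda,\Lambda,\ell,p,M)>0$ such that $(D_p)$ holds whenever, for some $r_0>0$,*
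$$\max\{\eta,\|\mu\|_{r_0}\}<K\qquad\text{and}\qquad\delta|B|\le M\ \text{ on }\{\delta<r_0\}.$$
*The constant in $(D_p)$ depends only on $n,\lambda,\Lambda,p,M,a,r_0,\|\delta B\|_\infty$ and the data in the definition of admissibility.*

We have made two conventions of [DDH] explicit. Boundedness of $\delta|B|$ on all of $\Omega$ is assumed in their interior estimates. The scale of the Carleson norm in the pointwise bound in (b) is suppressed in their statement, and is $r_0$ in their proof. If any other constant is put on the right of that bound, Theorem 2 applies with $M$ at least that constant.

### Previous results

Lewis and Murray [LM] and Hofmann and Lewis [HL1] treated the heat equation in time-varying domains. Under Carleson conditions without smallness, solvability for some large $p$ was studied in [HL2, R, DPP2]. Dindoš and Hwang [DH] proved the small-norm result for $p\ge2$, and [DDH] reached all $p>1$. The elliptic antecedents are [KP, DPP1]. Mean oscillation conditions appear in the elliptic theory in [DLM, BTZ, F].

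The only proof of Theorem 1 that I know is the one in [DDH], which the recent paper [DLP] still cites for this result. That proof has the following parts:

- a localization and extension theory for half time derivatives in BMO;
- a global smoothing of the domain;
- estimates for $p$-adapted square and area functions, including a weighted estimate for $\nabla^2u$;
- a bound for $Nu$ by the square function, based on the good-$\lambda$ inequality of [R];
- Sweezy's perturbation theorem [Sw], for case (a).

### What is new

None of these parts is needed here. We show directly that for $q>1$ and $\theta>0$, if $K$ is small enough, then near the boundary
$$|u(P)|^q\le\operatorname{avg}_{\Delta_P}\big(C_0|f|+\theta Nu\big)^q ,$$
where $\Delta_P$ is a boundary ball of radius comparable to $\delta(P)$. For $q<p$, the Hardy–Littlewood maximal theorem lets us absorb the term $\theta Nu$. Cases (a) and (b), all exponents, and solutions of either sign are treated together. As far as I know, this inequality and Theorem 2 are new.

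Several ingredients have a history. The weight $x_0/a_{00}$ and the use of the convexity of $|u|^q$ come from [KP, DPP1]. Writing $x_0=\partial_0(x_0^2/2)$ in the time term is as in [DH, DDH]. Freezing coefficients in a large box is classical, and is used for Carleson coefficients in [DLM]. The flattening map is that of Dahlberg, Kenig, Nečas and Stein. Lemma 4 is a local form of estimates in [HL1], and half of its proof is the Fefferman–Stein argument [FS].

### Results used without proof

1. The interior theory of (1) for bounded $B$ ([AS], [Li, Ch. VI]): Caccioppoli's inequality, Hölder continuity, the local bound of $|u|$ by its $L^q$ mean, and Harnack's inequality. We use the last in this form. If $u\ge0$ solves (1) in the parabolic $r/2$-neighbourhood of a segment $[X,Y]\times\{t\}$, then
$$u(X,t)\ge\kappa\,u(Y,t-r^2/64).\tag{2}$$
Here $\kappa\in(0,1)$ depends only on $n,\lambda,\Lambda,r$ and upper bounds for $|X-Y|$ and $|B|$.
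2. The Hardy–Littlewood maximal theorem, Carleson's embedding inequality (6) below, and the equivalence of the norms $\|N_au\|_p$ for different $a$ [St, Ch. I–II].
3. For bounded $B$, the classical solvability of the continuous Dirichlet problem in $\mathrm{Lip}(1,1/2)$ domains, with $|u|\le\|f\|_\infty$ (see [Li]). This is used only for the existence of $u$, which [DDH] takes as given.

## 2. Reductions

Unless stated otherwise, $C$, $c$ and the constants in $\approx$ depend only on $n,\lambda,\Lambda,\ell,M$ and the exponents. We may decrease $r_0$ freely, so we assume $r_0\le d$. Then
$$\sigma(\Delta(z,r))\approx r^{n+1}\qquad(z\in\partial\Omega,\ r\le r_0).\tag{3}$$

**Theorem 2 implies Theorem 1.** In case (a), $\alpha(P)\le C\operatorname{osc}_{\mathbb B(P,\delta/2)}A$. Moreover, the ball $\mathbb B(P,\delta(P)/8)$ lies in $\mathbb B(P',\delta(P')/2)$ for each of its points $P'$. Integrating the density of $\mu$ over this ball gives $\delta^2|B|^2\le CK\le1$ on $\{\delta<r_0/2\}$.

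In case (b), $\delta|B|\le1$ by hypothesis. If $s\le\delta(P)<2s$, the fundamental theorem of calculus gives
$$\alpha(P)^2\le C\operatorname{avg}_{\|H\|<s/2}\int_0^1\big(s^2|\nabla A|^2+s^4|A_t|^2\big)(P+\vartheta H)\,d\vartheta .$$
For $P\in\mathbb B(z,r)$, the points $P+\vartheta H$ lie in $\mathbb B(z,2r)\cap\{s/2<\delta<3s\}$. Integrating in $P$ and summing over dyadic $s$, we get
$$\int_{\Omega\cap\mathbb B(z,r)}\frac{\alpha^2}{\delta}\,dP\le C\mu(\Omega\cap\mathbb B(z,2r)).$$
So in both cases Theorem 2 applies at the scale $r_0/2$, with $M=1$.

**The local hypotheses.** Now assume the hypotheses of Theorem 2, with $K\le1$. On sufficiently small cubes, the mean oscillation of $\nabla\phi$ is at most $2K$. Since $|\nabla\phi|\le\ell$, its mean square oscillation is at most $4\ell K$.

After decreasing $r_0$, we therefore have the following with $\varepsilon^2=CK$. Each $z\in\partial\Omega$ is the origin of coordinates in which $\Omega$ agrees with $\{x_0>\phi\}$ in $\mathbb B(z,r_0)$, and
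$$\operatorname{avg}_Q\big|\nabla\phi-\operatorname{avg}_Q\nabla\phi\big|^2+\mathcal T(\phi,Q)\le\varepsilon^2\qquad(Q\subset Q_{r_0}),\tag{4}$$
$$\int_{\Omega\cap\mathbb B(z,r)}(\alpha^2+\delta^2|B|^2)\,\frac{dP}{\delta}\le\varepsilon^2r^{n+1}\qquad(r\le r_0).\tag{5}$$
Both conditions are invariant under parabolic dilations.

## 3. The mean value inequality in a half-space

Let $T_R=(0,R)\times Q_R$. For a function $g$ on $T_R$, extended by zero, put
$$\|g\|_{\mathcal C}^2=\sup_{Q_r(y,\tau)\subset Q_R}\ r^{-n-1}\int_{(0,r)\times Q_r(y,\tau)}|g|^2\frac{dP}{x_0},$$
$$g^*(y,\tau)=\sup\{|g(x_0,x,t)|:(x,t)\in Q_{x_0}(y,\tau)\}.$$
The function $g^*$ vanishes outside $Q_{2R}$. Carleson's embedding inequality states that, for continuous $v\ge0$,
$$\int_{T_R}v\,|g|^2\frac{dP}{x_0}\le C\|g\|_{\mathcal C}^2\int_{Q_{2R}}v^*.\tag{6}$$
For smooth $g$, write
$$\beta[g]=x_0|\nabla g|+x_0^2|\nabla^2g|+x_0^2|g_t| .$$

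**Proposition 3.** *Let $q>1$ and $R\ge4$. On $T_R$, suppose that $x_0|B|\le M$ and $A=\bar A+E$, where $\bar A$ is smooth and satisfies the same ellipticity bounds as $A$. Suppose also that, with $\beta=\beta[\bar A]$,*
$$\|E\|_{\mathcal C}+\|x_0B\|_{\mathcal C}+\|\beta\|_{\mathcal C}+\|\beta\|_\infty\le\varepsilon .$$
*If $\varepsilon\le\varepsilon_0(n,\lambda,\Lambda)$, then every solution $u\in C(\overline{T_R})$ of (1) satisfies*
$$|u(1,0,0)|^q\le C\int_{Q_R}|u(0,x,t)|^q\,dx\,dt+C\big(R^{-n-2}+\varepsilon R^2\big)\int_{Q_{2R}}(u^*)^q ,$$
*with $C$ independent of $R$ and $\varepsilon$.*

*Proof.* **Step 1: a divergence-free field in space-time.** Let $b=1/\bar a_{00}$ and $V=b\bar A^Te_0$, so that $V_0=1$. Define
$$h=\partial_0\big(\tfrac12x_0^2b\big),\qquad Z_j=\partial_0(x_0V_j)\quad(j\ge1),$$
$$Z_0=1-\sum_{j\ge1}\partial_j(x_0V_j)-\partial_t\big(\tfrac12x_0^2b\big).$$
Since mixed derivatives commute,
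$$h_t+\operatorname{div}Z=0.\tag{7}$$
Expanding the derivatives gives
$$|h/x_0-b|+|\nabla h-be_0|+|Z-V|\le C\beta .$$
Hence $h\approx x_0$ if $\varepsilon_0$ is small. Put
$$F=Z-A^T\nabla h+hB .$$
Then $|F|\le C(\beta+|E|+x_0|B|)$, so $|F|\le C$ and $\|F\|_{\mathcal C}\le C\varepsilon$.

Let $A^0,b^0,V^0$ be the values of $\bar A,b,V$ at $(R/2,0,0)$, and put $\omega=|\bar A-A^0|+\beta$. Then
$$|h/x_0-b^0|+|Z-V^0|\le C\omega,\qquad|hA-b^0x_0A^0|\le Cx_0(\omega+|E|).\tag{8}$$
Integrate the derivatives of $\bar A$, first vertically to the height $R/2$ and then along that level. This gives
$$\omega\le C\min\{1,\ \varepsilon\log(2R/x_0)\}.\tag{9}$$

**Step 2: testing the equation.** Fix $\iota>0$ and let $v=\Psi(u)=(u^2+\iota^2)^{q/2}$. A direct computation shows that $\Psi\Psi''\ge\frac{q-1}q(\Psi')^2$. Let $0\le\varphi\in C_c^\infty(T_R)$, and test (1) with $\Psi'(u)\varphi$, using Steklov averages as usual. We obtain
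$$\lambda\frac{q-1}q\int\varphi\frac{|\nabla v|^2}v\le\int\big(v\varphi_t-A\nabla v\cdot\nabla\varphi+\varphi B\cdot\nabla v\big).$$

Take $\varphi=h\zeta$, where $\zeta=\xi^2$ and $0\le\xi\in C_c^\infty(T_R)$. By (7), $\int v\zeta h_t=\int Z\cdot\nabla(v\zeta)$. Therefore
$$c\int x_0\xi^2\frac{|\nabla v|^2}v\le\int\Big(v\,(h\zeta_t+Z\cdot\nabla\zeta)-hA\nabla v\cdot\nabla\zeta\Big)+\int\zeta F\cdot\nabla v.\tag{10}$$

In the first integral on the right, replace $h$, $Z$ and $hA$ by $b^0x_0$, $V^0$ and $b^0x_0A^0$. After one integration by parts, the resulting integral is
$$b^0\int v\,\mathcal L^*(x_0\zeta),\qquad\mathcal L^*=\partial_t+\operatorname{div}\big((A^0)^T\nabla\,\cdot\,\big).$$
By (8), the replacement errors and the last term of (10) add up to at most
$$C\int v\,\omega\xi\big(x_0|\xi_t|+|\nabla\xi|\big)+C\int\xi|\nabla v|\big(x_0(\omega+|E|)|\nabla\xi|+\xi|F|\big).$$
Apply Young's inequality to the second integral, and absorb the part containing $\nabla v$ into the left side of (10). No derivative of $v$ remains:
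$$-\int v\,\mathcal L^*(x_0\xi^2)\le C\int v\,\mathcal E,\tag{11}$$
where
$$\mathcal E=\omega\xi\big(x_0|\xi_t|+|\nabla\xi|\big)+x_0(\omega+|E|)^2|\nabla\xi|^2+\frac{\xi^2|F|^2}{x_0}.$$
Letting $\iota\to0$, we may take $v=|u|^q$ in (11).

**Step 3: the choice of $\xi$.** Let $S$ be the symmetric part of $A^0$, so that $\mathcal L^*=\partial_t+\operatorname{div}(S\nabla\,\cdot\,)$. For $t<2$ put
$$G(X,t)=(2-t)^{-(n+2)/2}\exp\Big(-\frac{S^{-1}X\cdot X}{4(2-t)}\Big).$$
The backward heat kernel $(2-t)G$ is annihilated by $\mathcal L^*$. So is its directional derivative $-2Se_0\cdot\nabla[(2-t)G]=x_0G$. For $t\le1$, the function $\sqrt G$ and its first two derivatives are bounded, and
$$|x_0G|\le C\|P\|^{-n-1},\qquad|\nabla(x_0G)|\le C\|P\|^{-n-2}.\tag{12}$$

Fix smooth cutoffs with values in $[0,1]$, as follows:

- $\chi_1=1$ on $(-\infty,-1]$, $\chi_1'<0$ on $(-1,1)$, and $\chi_1=0$ on $[1,\infty)$;
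- $\chi_2\in C_c^\infty((-1,1)^{n+1})$, and $\chi_2=1$ on $[-\frac12,\frac12]^{n+1}$;
- $\chi_3=0$ on $(-\infty,1]$, and $\chi_3=1$ on $[2,\infty)$.

For $0<s<1/4$ take
$$\xi=\sqrt G\ \chi_1(t)\,\chi_2(X/R,t/R^2)\,\chi_3(x_0/s).$$

In the layer $s\le x_0\le2s$ we have $|\mathcal L^*(x_0\xi^2)|+\mathcal E\le C/s$. Since $v$ is continuous up to the boundary, this layer contributes at most $C\int_{Q_R}v(0,x,t)\,dx\,dt$ to (11) in the limit $s\to0$.

In the region $x_0>2s$, the only nonzero terms of $\mathcal L^*(x_0\xi^2)$ are those where a derivative falls on $\chi_1$ or $\chi_2$. The term with $(\chi_1^2)'$ is nonpositive, and it is at most $-c$ on $W=(\frac12,\frac32)\times Q_{1/2}$. The other terms are supported where $\|P\|\ge R/2$, so they are $O(R^{-n-3})$ by (12). Thus, in this region,
$$-\mathcal L^*(x_0\xi^2)\ge c\mathbf 1_W-CR^{-n-3},\qquad\mathcal E\le CR\omega+C\,\frac{R^2|E|^2+|F|^2}{x_0}.$$

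Letting $s\to0$ in (11), we obtain
$$\int_Wv\le C\int_{Q_R}v(0,\cdot)+C\int_{T_R}v\,(R^{-n-3}+R\omega)+C\int_{T_R}v\,\frac{R^2|E|^2+|F|^2}{x_0}.$$
By (9) and the inequality $v(x_0,x,t)\le v^*(x,t)$, the middle term is at most $C(R^{-n-2}+\varepsilon R^2)\int v^*$. By (6), the last term is at most $C\varepsilon^2R^2\int v^*$. Finally, $|u(1,0,0)|^q\le C\int_Wv$ by local boundedness. ∎

## 4. The mean value inequality in $\Omega$

For a kernel $k$ on $\mathbb R^{n-1}\times\mathbb R$, put $k_s(x,t)=s^{-n-1}k(x/s,t/s^2)$. In this section the vertical variable of $T_R$ is called $s$.

**Lemma 4.** *Let $R>0$, and let $\phi$ satisfy (4) for all cubes $Q\subset Q_{2R}$. Let $k\in C_c^\infty(Q_1)$ satisfy $\int k=\int x_jk=0$ for $1\le j<n$. Then $g(s,x,t)=s^{-1}(k_s*\phi)(x,t)$ satisfies $\|g\|_\infty+\|g\|_{\mathcal C}\le C_k\varepsilon$ on $T_R$.*

*Proof.* The function $\int k(x,t)\,dt$ has integral zero. It is therefore the divergence of a smooth field $m(x)$ with compact support in $(-1,1)^{n-1}$, and $\int m_j=-\int x_jk=0$. Choose $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and put $k'=m(x)\chi(t)$ and $k''=k-\operatorname{div}k'$. Then $\int k'=0$, and $\int k''(x,t)\,dt=0$ for every $x$. Moreover $g=g'+g''$, where
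$$g'=\sum_j(k'_j)_s*\partial_j\phi,\qquad g''=s^{-1}k''_s*\phi .$$
Let $Q\subset Q_R$ be a cube of radius $r$, and let $2Q$ be the concentric cube of radius $2r$.

In $g'$ we may subtract any constant from $\nabla\phi$. Subtracting its mean over $Q_s(x,t)$ gives $|g'|\le C\varepsilon$. On $(0,r)\times Q$ we may replace $\nabla\phi$ by $(\nabla\phi-\operatorname{avg}_{2Q}\nabla\phi)\mathbf 1_{2Q}$. The Fourier transform of $k'$ is a Schwartz function vanishing at the origin, so $\int_0^\infty|\widehat{k'}(s\xi,s^2\tau)|^2\,ds/s\le C$. Plancherel's theorem and (4) now give
$$\int_0^r\!\!\int_Q|g'|^2\,dx\,dt\,\frac{ds}s\le C\varepsilon^2|Q| .$$

In $g''$ we may subtract from $\phi(y,\tau)$ any function of $y$. Subtracting the time average over $I(Q_s(x,t))$ gives
$$|g''(s,x,t)|^2\le Cs^{-n-5}\int_{Q_s(x,t)}\int_{I(Q_s(x,t))}|\phi(y,\tau)-\phi(y,\tau')|^2\,d\tau'\,dy\,d\tau .$$
Here $|\tau-\tau'|<2s^2$, so $|g''|^2\le C\,\mathcal T(\phi,Q_s(x,t))\le C\varepsilon^2$.

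Now integrate the same inequality over $(0,r)\times Q$ against $dx\,dt\,ds/s$. For fixed $s,y,\tau,\tau'$, the points $(x,t)$ that contribute form a set of measure at most $Cs^{n+1}$. Also $\int_{2s^2>|\tau-\tau'|}s^{-5}\,ds=|\tau-\tau'|^{-2}$. The integral is therefore at most $C|Q|\,\mathcal T(\phi,2Q)\le C\varepsilon^2|Q|$. ∎

From now on $N=N_a$ and $\Gamma=\Gamma_a$, where $a=a(n,\ell)\ge2$ is fixed in the next proof.

**Proposition 5.** *Let $q>1$ and $\theta>0$. There are $\varepsilon_1>0$, $L\ge a$ and $C_0$, depending only on $n,\lambda,\Lambda,\ell,M,q,\theta$, with the following property. Assume (4) and (5) with $\varepsilon\le\varepsilon_1$, and $\delta|B|\le M$ on $\{\delta<r_0\}$. Let $P\in\Omega$ satisfy $2L\delta(P)\le r_0$, and put $\mathbb B_P=\mathbb B(P,L\delta(P))$ and $\Delta_P=\mathbb B_P\cap\partial\Omega$. Then every solution $u\in C(\overline\Omega)$ of (1) satisfies*
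$$|u(P)|^q\le\operatorname{avg}_{\Delta_P}\big(C_0|u|+\theta N(u\mathbf 1_{\mathbb B_P})\big)^q ,\tag{13}$$
*where the mean is taken with respect to $\sigma$.*

*Proof.* Let $R\ge4$, to be chosen later. The construction below takes place within distance $C(n,\ell)R\,\delta(P)$ of $P$. We take $L$ to be $R$ times a large constant depending on $n$ and $\ell$. Everything then happens inside $\mathbb B_P$, and inside the chart centred at a boundary point nearest to $P$. Translate that chart so that $\phi(0,0)=0$ and $P$ lies on the $x_0$-axis.

**Flattening.** Fix an even function $0\le\Theta\in C_c^\infty(Q_1)$ with integral one. Put
$$\phi_s=\Theta_s*\phi,\qquad\psi(s,x,t)=s+\phi_s(x,t),\qquad\Phi(s,x,t)=(\psi,x,t).$$
For a multi-index $\nu$ in $(s,x)$ and $i\ge0$, we have
$$s^{|\nu|+2i-1}\partial^\nu\partial_t^i\phi_s=s^{-1}k_s*\phi$$
for some $k\in C_c^\infty(Q_1)$. Exclude $\phi_s$ itself and its first $x$-derivatives. Every other derivative vanishes when $\phi=1$ or $\phi=x_j$, since then $\phi_s=\phi$. So its kernel $k$ satisfies the hypotheses of Lemma 4. Writing $\nabla=\nabla_{s,x}$, we conclude that
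$$g=|\partial_s\phi_s|+s|\psi_t|+\beta[\nabla\psi]\quad\text{satisfies}\quad\|g\|_\infty+\|g\|_{\mathcal C}\le C\varepsilon .\tag{14}$$
Also $|\nabla_x\psi|\le\ell$.

For small $\varepsilon$, the Jacobian $J=\partial_s\psi$ lies in $[\frac12,\frac32]$. Thus $\Phi$ is injective and $\psi-\phi\approx s$, so $\delta\circ\Phi\approx s$. In particular $P=\Phi(s_0,0,0)$ for some $s_0\approx\delta(P)$. Rescale so that $s_0=1$.

The map $\Phi$ sends each box $(0,r)\times Q_r(y,\tau)\subset T_R$ into a ball of radius $Cr$ centred on $\partial\Omega$. Hence (5) gives
$$\|\alpha\circ\Phi\|_{\mathcal C}+\|sB\circ\Phi\|_{\mathcal C}\le C\varepsilon .\tag{15}$$

Let $D$ be the spatial Jacobian matrix of $\Phi$. By the chain rule, $\tilde u=u\circ\Phi$ solves (1) in $T_R$ with the coefficients
$$\tilde A=D^{-1}(A\circ\Phi)D^{-T},\qquad\tilde B=D^{-1}(B\circ\Phi)+J^{-1}\big(\tilde A^T\nabla J+\psi_te_0\big).$$
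The matrix $\tilde A$ is bounded and elliptic. By (14) and (15), $s|\tilde B|\le C$ and $\|s\tilde B\|_{\mathcal C}\le C\varepsilon$.

**The smooth part of $\tilde A$.** Let $\varrho_r\ge0$ be a parabolically scaled mollifier on $\mathbb R^{n+1}$, supported in $\mathbb B(0,r)$. Choose $c=c(n,\ell)$ with $cs\le\delta(\Phi)/16$, and define
$$A^\sharp(s,x,t)=\int\varrho_{cs}\big(\Phi(s,x,t)-P'\big)A(P')\,dP',\qquad\bar A=D^{-1}A^\sharp D^{-T}.$$
The kernel has integral one in $P'$. By (14), both the kernel and its $\beta$, taken in $(s,x,t)$, are $O(s^{-n-2})$. Its support lies in $\mathbb B(P'',\delta(P'')/4)$ for every $P''\in\mathbb B(\Phi,\delta(\Phi)/16)$. Differentiate, and then subtract the constant $A(P'')$ under the integral. This gives
$$|A^\sharp-A(P'')|+\beta[A^\sharp]\le C\alpha(P'').$$

Taking $P''=\Phi(s,x,t)$ and using (15), we get
$$\|A^\sharp-A\circ\Phi\|_{\mathcal C}+\|\beta[A^\sharp]\|_{\mathcal C}\le C\varepsilon .$$
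Averaging over $P''$ instead and using (5), we get $\|\beta[A^\sharp]\|_\infty\le C\varepsilon$. The product rule gives $\beta[\bar A]\le C(\beta[A^\sharp]+\beta[\nabla\psi])$. Hence Proposition 3 applies to $\tilde u$, with $C\varepsilon$ in place of $\varepsilon$.

**Conclusion.** If $(x,t)\in Q_s(y,\tau)$, then $\Phi(s,x,t)$ is within $Cs\approx\delta(\Phi(s,x,t))$ of the boundary point $z=(\phi(y,\tau),y,\tau)$. So for a suitable $a=a(n,\ell)$ we have $\tilde u^*(y,\tau)\le N(u\mathbf 1_{\mathbb B_P})(z)$. Since $d\sigma\approx dx\,dt$ and $\sigma(\Delta_P)\approx R^{n+1}$, Proposition 3 yields
$$|u(P)|^q\le CR^{n+1}\operatorname{avg}_{\Delta_P}|u|^q+C\big(R^{-1}+\varepsilon R^{n+3}\big)\operatorname{avg}_{\Delta_P}N(u\mathbf 1_{\mathbb B_P})^q .$$
Choose $R$ large and then $\varepsilon_1$ small, so that the last coefficient is at most $\theta^q$. ∎

## 5. Proof of Theorem 2

No smallness is assumed far from the boundary. There we use only Harnack's inequality. For $\gamma\ge0$ and $\tau\in\mathbb R$, put $w(X,t)=e^{-\gamma|t-\tau|}$.

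**Lemma 6.** *For each $r>0$ there is $\gamma_0>0$, depending only on $n,\lambda,\Lambda,r,d_0,\|\delta B\|_\infty$, such that for all $0\le\gamma\le\gamma_0$, all $\tau$, and all bounded solutions $u$ in $\Omega$,*
$$\sup_{\delta\ge r/2}w|u|\le4\sup_{r/2\le\delta\le2r}w|u| .$$

*Proof.* Call the two suprema $m$ and $m'$. Let $P=(X,t)$ have $\delta(P)>2r$. Follow a spatial ray from $P$ to the first point $(Y,t)$ where $\delta=r$. Then $|X-Y|\le d_0$, and the $r/2$-neighbourhood $U$ of this segment lies in $\{\delta>r/2\}$. The point $P'=(Y,t-r^2/64)$ satisfies $r/2\le\delta(P')\le2r$.

Applying (2) to the nonnegative solutions $\sup_U|u|\pm u$ gives
$$|u(P)|\le(1-\kappa)\sup_U|u|+\kappa|u(P')| .$$
Hence, for small $\gamma$,
$$w(P)|u(P)|\le e^{\gamma r^2}\big((1-\kappa)m+\kappa m'\big)\le(1-\kappa/2)m+2\kappa m' .$$
So either $m=m'$, or $m\le(1-\kappa/2)m+2\kappa m'$. In both cases $m\le4m'$. ∎

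Let $q=(1+p)/2$ if $p<\infty$, and $q=2$ if $p=\infty$. Let $\theta\le1/8$, to be fixed below. Take $K$ so small that Proposition 5 applies, and put
$$\rho=r_0/4,\qquad r=\rho/(4L).$$
Then (13) holds whenever $\delta(P)\le2r$. Let $u\in C(\overline\Omega)$ be a bounded solution with boundary values $f$.

**The case $p=\infty$, and uniqueness.** Lemma 6 with $\gamma=0$, followed by (13), gives
$$\|u\|_\infty\le4C_0\|f\|_\infty+\tfrac12\|u\|_\infty .$$
Hence $\|u\|_\infty\le8C_0\|f\|_\infty$. This is the estimate for $p=\infty$, and it proves uniqueness for every $p$.

**The case $p<\infty$.** Fix $0<\gamma\le\gamma_0$ with $\gamma(r_0+ad_0)^2\le1$. Then $w$ changes by a factor of at most $e$ over distances up to $r_0+ad_0$. For a function $g$ on $\partial\Omega$ define
$$[g]_\tau=\sup_{z\in\partial\Omega}w(z)\big(\operatorname{avg}_{\Delta(z,\rho)}|g|^p\big)^{1/p},\qquad\mathcal Mg(z)=\sup_{s\le\rho}\big(\operatorname{avg}_{\Delta(z,s)}|g|^q\big)^{1/q}.$$
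Up to and including (17), the constants $C$ and $C_1$ depend only on $n,\ell,p$. In particular they do not depend on $\theta$, $L$ or $r_0$.

On $\Delta(z,\rho)$, the function $\mathcal Mg$ depends only on the values of $g$ in $\Delta(z,2\rho)$. By (3), this set is covered by $C$ boundary balls of radius $\rho$. The maximal theorem in $L^{p/q}$ therefore gives
$$[\mathcal Mg]_\tau\le C[g]_\tau .\tag{16}$$

Now let $g=C_0|f|+\theta Nu$. We estimate $u$ in two regions.

- Suppose $P\in\Gamma(z)$ and $\delta(P)\le2r$. Then $\Delta_P\subset\Delta(z,2L\delta(P))$, the two sets have comparable measure, and $2L\delta(P)\le\rho$. So (13) gives $|u(P)|\le C\mathcal Mg(z)$.
- Suppose $r/2\le\delta(P)\le2r$, and let $\hat P$ be a nearest boundary point. Then $\Delta_P\subset\Delta(\hat P,\rho)$, again with comparable measure. So (13) and Hölder's inequality give $w(P)|u(P)|\le C[g]_\tau$. By Lemma 6, this bound extends to every $P$ with $\delta(P)\ge r/2$.

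Every $P\in\Gamma(z)$ satisfies $\|P-z\|\le ad_0$, so $w(z)\le e\,w(P)$. The two estimates thus give
$$Nu\le C\mathcal Mg+C[g]_\tau/w .$$
Using (16) and $[1/w]_\tau\le e$, we obtain
$$[Nu]_\tau\le C_1[g]_\tau\le C_1C_0[f]_\tau+C_1\theta[Nu]_\tau .\tag{17}$$
Fix $\theta=\min\{1/8,\,1/(2C_1)\}$. This determines $K=K(n,\lambda,\Lambda,\ell,p,M)$. Since $u$ is bounded, $[Nu]_\tau$ is finite, and therefore $[Nu]_\tau\le2C_1C_0[f]_\tau$.

From here on, constants may depend on all the data listed in Theorem 2. The set $\partial\Omega\cap\{|t-\tau|\le d^2\}$ is covered by boundedly many balls $\Delta(z,\rho)$ centred in it, uniformly in $\tau$. Hence
$$\int_{\partial\Omega\cap\{|t-\tau|\le d^2\}}(Nu)^p\,d\sigma\le C[Nu]_\tau^p\le C[f]_\tau^p\le C\int_{\partial\Omega}e^{-p\gamma|t-\tau|}|f|^p\,d\sigma .$$
Integrating over $\tau\in\mathbb R$ gives $\|Nu\|_p\le C\|f\|_p$. The estimate for other apertures follows from the equivalence of the norms $\|N_au\|_p$.

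**Existence.** Let $f\in C_0(\partial\Omega)$. The drifts $B_k=B\mathbf 1_{\{\delta>1/k\}}$ are bounded and satisfy the same hypotheses as $B$. Let $u_k\in C(\overline\Omega)$ be the corresponding solutions with boundary values $f$, so that $|u_k|\le\|f\|_\infty$. By the interior estimates, a subsequence converges locally uniformly in $\Omega$ to a bounded solution $u$ of (1).

Fix $z\in\partial\Omega$ and put
$$m(s)=\sup_k\ \sup_{\Omega\cap\mathbb B(z,s)}|u_k-f(z)| .$$
For small $s$, applying (13) to $u_k-f(z)$ gives
$$m(s)\le C_0\sup_{\Delta(z,2Ls)}|f-f(z)|+\theta\,m(2Ls).$$
Letting $s\to0$, we get $m(0+)\le\theta\,m(0+)$, so $m(0+)=0$. Thus $u$ extends continuously to $\overline\Omega$ with boundary values $f$. This proves Theorem 2, and with it Theorem 1. ∎
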